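\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\grade}{grade}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of Rees' theorem for filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{J_n\}\subset\{I_n\}$ be filtrations of ideals in an analytically irreducible local ring $(R,\mm)$ of dimension $d>0$ such that $\mm^{cn}\cap I_n=\mm^{cn}\cap J_n$ for a fixed $c$ and all $n$. Sarkar proved that $\lm(I_n/J_n)=o(n^d)$ when $\bigoplus I_n$ is integral over $\bigoplus J_n$. We give a direct proof, which uses no Newton--Okounkov bodies, no approximation by Noetherian filtrations and no Izumi-type theorem. In a suitable reduced graded ring, one monomial of degree small compared with $n$ multiplies the relevant leading forms of $I_n$ into those of $J_n$, and the theorem follows by counting. The argument extends to analytically unramified rings, as Sarkar asked. We also give a short proof of the companion theorem for Noetherian filtrations.
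\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mm)$ be a Noetherian local ring of dimension $d>0$ with residue field $k$ and completion $\hat R$. We write $\lm$ for length. If $J\subset I$ are ideals with $\lm(I/J)<\infty$, then $\lm(I^n/J^n)$ is a polynomial in $n$ for $n\gg0$, by a theorem of Amao \cite{Am}. Rees showed that its growth detects integral dependence.

\begin{theorem}[Rees, {\cite[Theorem 2.1]{Rees}}]
Let $R$ be formally equidimensional and let $J\subset I$ be ideals with $\lm(I/J)<\infty$. Then $J$ is a reduction of $I$ if and only if $\lim_{n\to\infty}\lm(I^n/J^n)/n^d=0$.
\end{theorem}

Sarkar \cite{Sa} replaced the powers of ideals by filtrations. A \emph{filtration} is a chain of ideals $R=I_0\supset I_1\supset\cdots$ with $I_mI_n\subset I_{m+n}$. It is \emph{Noetherian} if $\bigoplus I_n$ is a finitely generated $R$-algebra. For $1\le l\le r$, let $\{I(l)_n\}$ and $\{J(l)_n\}$ be filtrations with $J(l)_n\subset I(l)_n$ for all $n$, and fix $n_1,\ldots,n_r\in\ZZ_+$. Put
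\begin{equation}\label{notation}
\begin{aligned}
R_1&=\bigoplus_{m_1,\ldots,m_r\ge0}I(1)_{m_1}\cdots I(r)_{m_r},& I_n&=I(1)_{nn_1}\cdots I(r)_{nn_r},\\
R_2&=\bigoplus_{m_1,\ldots,m_r\ge0}J(1)_{m_1}\cdots J(r)_{m_r},& J_n&=J(1)_{nn_1}\cdots J(r)_{nn_r}.
\end{aligned}
\end{equation}
The first extension concerns Noetherian filtrations.

\begin{theorem}[Sarkar, {\cite[Theorem 2.3]{Sa}}; =Theorem \ref{noeth}]\label{introN}
Suppose that all $2r$ filtrations are Noetherian and that every $I(l)_n/J(l)_n$ has finite length. If $R_1$ is integral over $R_2$, then $\lim_{n\to\infty}\lm(I_n/J_n)/n^d=0$. The converse is true when $R$ is formally equidimensional and $\grade(J(1)_1\cdots J(r)_1)\ge1$.
\end{theorem}

The second and harder extension has no finite generation hypothesis. It is the main subject of this paper.

\begin{theorem}[Sarkar, {\cite[Theorem 2.5]{Sa}}; =Theorem \ref{main}]\label{introM}
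Let $R$ be analytically irreducible. Suppose that for some $c\in\ZZ_+$,
\begin{equation}\label{linear}
\mm^{cn}\cap I_n=\mm^{cn}\cap J_n\quad\text{for all }n\in\NN.
\end{equation}
If $R_1$ is integral over $R_2$, then $\lim_{n\to\infty}\lm(I_n/J_n)/n^d=0$.
\end{theorem}

The proof in \cite{Sa} builds on Cutkosky's work \cite{C14} and on the $\mm$-primary case, due to Cutkosky, Sarkar and Srinivasan \cite[Theorem 6.9]{CSS}. It takes a valuation on a regular birational model of $R$ and compares it with the $\mm$-adic order through Izumi's theorem. It then expresses limits of lengths as volumes of Newton--Okounkov bodies, approximates these volumes by truncating the filtrations, and applies Theorem \ref{introN} to the approximations.

Later work has offered other routes to statements of this kind. Das and Meng \cite{DM} study asymptotic colengths analytically, starting again from Okounkov-type valuations. Cutkosky \cite{C26a} proves a Rees theorem without Okounkov bodies, but for $\mm$-primary families and for the invariant $\lim e(I_n)/n^d$; passing to lengths requires the volume $=$ multiplicity formula. For families that are not $\mm$-primary, the closest recent argument we know is in \cite[proof of Theorem 3.2]{C26b}. It deduces the vanishing of a limit of this type from an approximation theorem of Cutkosky and Landsittel \cite[Theorem 2.1]{C26b}, whose proof uses Okounkov bodies.

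We compare $I_n$ and $J_n$ directly, for each large $n$, and so need no theorem on the existence or approximation of limits. Noether normalization gives a reduced graded ring of leading forms, finite over $k[X_1,\ldots,X_d]$. Once the $X_i$ are inverted, a homogeneous element generates the same ideal as any of its powers. Integral dependence puts high powers of elements of $I_p$ into $J_n$. It follows that, for each $\varepsilon>0$ and $n\gg0$, the monomial $(X_1\cdots X_d)^{\lceil2\varepsilon n\rceil}$ multiplies the relevant leading forms of $I_n$ into those of $J_n$. This shift changes the count of leading forms by $O(\varepsilon n^d)$.

The complete proof of Theorem \ref{introM} consists of Lemma \ref{forms}, Proposition \ref{shift} and the paragraph proving Theorem \ref{main}. Beyond basic commutative algebra, it uses only Cohen's structure theorem and the extension of valuations to algebraic field extensions. It does not use Theorem \ref{introN}.

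Sarkar asked whether Theorem \ref{introM} holds in analytically unramified rings \cite[Question 2.6]{Sa}. Applying the same proposition to one minimal prime at a time gives a positive answer. Let $N(\hat R)$ denote the nilradical of $\hat R$.

\begin{theorem}[=Theorem \ref{unram}]
Theorem \ref{introM} holds for every Noetherian local ring $R$ of dimension $d>0$ with $\dim N(\hat R)<d$.
\end{theorem}

This extension should also be accessible by the methods of \cite{C26b}; our emphasis is on the proof. Several ingredients of that proof are borrowed. Computing lengths by counting leading forms is the starting point of the Okounkov body method \cite{LM,KK,C14}, and Lemma \ref{forms}(2) is an elementary substitute for Khovanskii's theorem on semigroups (see \cite{KK}). The function $\rho$ below is the spectral norm of non-archimedean analysis \cite[\S3.2]{BGR}, written additively, and its graded ring is a graded reduction in the sense of Temkin \cite{Te}. Lemma \ref{forms}(4) is a variant of Rees' theorem on analytically unramified rings \cite[Chapter 9]{HS}. Treating the minimal primes by successive intersections follows \cite{C14}.

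\section{Rees' theorem for Noetherian filtrations}

In this section we prove Theorem \ref{introN} by standard arguments, without appealing to \cite{Rees}. Nothing here is needed in Section \ref{sec3}. We write $\mu$ for the minimal number of generators and use the following facts.

\begin{enumerate}
\item[(a)] For a Noetherian filtration $\{J_n\}$ there is $\alpha\in\ZZ_+$ with $J_{\alpha n}=J_\alpha^n$ for all $n$ \cite[Chapter III, \S1.3]{Bo}. Every multiple of $\alpha$ has the same property.
\item[(b)] For any ideal $\fa$ we have $\mu(\fa^n)=O(n^{d-1})$, since analytic spread is at most $d$ \cite[Proposition 5.1.6]{HS}.
\item[(c)] An element of $R$ is integral over an ideal if it is so in $\hat R/P$ for every minimal prime $P$ of $\hat R$ \cite[Propositions 1.1.5 and 1.6.2]{HS}.
\item[(d)] Let $D$ be a complete local domain and let $f\in D$ not be integral over an ideal $\fb\ne0$. Then some Rees valuation $v$ of $\fb$, with value group $\ZZ$, satisfies $v(f)<v(\fb)$. If $v$ is positive on the maximal ideal, its residue field has transcendence degree $\dim D-1$ over that of $D$ \cite[\S\S10.2 and 10.4]{HS}.
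\end{enumerate}

\begin{theorem}\label{noeth}
In the notation \eqref{notation}, suppose that the filtrations $\{I(l)_n\}$ and $\{J(l)_n\}$ are Noetherian and that every $I(l)_n/J(l)_n$ has finite length. If $R_1$ is integral over $R_2$, then $\lm(I_n/J_n)=o(n^d)$. The converse is true when $R$ is formally equidimensional and $\grade(J(1)_1\cdots J(r)_1)\ge1$.
\end{theorem}

\begin{proof}
Each $I_n/J_n$ is supported at $\mm$, so it has finite length. Choose $\alpha$ as in (a) for all the $\{J(l)_n\}$ and put $\fa=J_\alpha$. Then $\fa=\prod_lJ(l)_\alpha^{n_l}$ and $J_{\alpha n}=\fa^n$.

Suppose that $R_1$ is integral over $R_2$. Taking homogeneous integral equations, we see that $\bigoplus_nI(l)_n$ is integral over $\bigoplus_nJ(l)_n$, hence over $\bigoplus_nJ(l)_\alpha^n$. Being a finitely generated algebra, it is a finite module over the last ring. Thus $I(l)_{n+\alpha}=J(l)_\alpha I(l)_n$ for $n\gg0$, and there is $n_0$ with $I_{n+\alpha}=\fa I_n$ for $n\ge n_0$. For each $i$ with $n_0\le i<n_0+\alpha$, choose $t$ with $\mm^tI_i\subset J_i$. Then
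\[
\lm(I_{i+\alpha j}/J_{i+\alpha j})\le\lm(\fa^jI_i/\fa^jJ_i)\le\lm(R/\mm^t)\,\mu(I_i)\,\mu(\fa^j)=O(j^{d-1}),
\]
which proves the first assertion.

For the converse, suppose that $R_1$ is not integral over $R_2$. Then some $f\in I(l)_p$, placed in degree $p$, is not integral over $\bigoplus_nJ(l)_n$. Replace $\alpha$ by $p\alpha$ and $f$ by a power, so that $f\in I(l)_\alpha$ and $f$ is not integral over the ideal $J(l)_\alpha$. By (c), this remains true in some $D=\hat R/P$. Our hypotheses give $\dim D=d$ and $J(i)_\alpha D\ne0$ for all $i$. Choose $v$ as in (d) with $v(f)<v(J(l)_\alpha)$. A power of $\mm$ multiplies $f$ into $J(l)_\alpha$, so $v(\mm)>0$.

Multiplying $f^{n_l}$ by elements of least value in $J(i)_\alpha^{n_i}$ for $i\ne l$, we obtain $g\in I_\alpha$ with $v(g)\le v(\fa)-1$. Hence $(\fa^nD:_Dg^n)\subset V_n:=\{h\in D\mid v(h)\ge n\}$, and
\[
\lm(I_{\alpha n}/J_{\alpha n})\ge\lm\big((g^nD+\fa^nD)/\fa^nD\big)\ge\lm(D/V_n).
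\]
By (d), there are $y_1,\ldots,y_d\in\mm D$ of a common value $w>0$ such that the residues of $y_2/y_1,\ldots,y_d/y_1$ are algebraically independent over $k$. The monomials of degree $j$ in the $y_i$ are then linearly independent in $V_{jw}/V_{jw+1}$. So $\lm(D/V_n)$ is at least the number of monomials of degree less than $n/w$, which is asymptotic to $(n/w)^d/d!$. Therefore $\lm(I_n/J_n)$ is not $o(n^d)$.
\end{proof}

\section{Rees' theorem for arbitrary filtrations}\label{sec3}

In this section we construct the ring of leading forms, prove the comparison of lengths, and deduce Theorem \ref{introM} and its extension. We end with two examples concerning the hypotheses.

Until Theorem \ref{main}, let $R$ be a complete local domain of dimension $d>0$. By Cohen's structure theorem \cite[Theorem 29.4(iii)]{Ma}, $R$ is a finite module over a complete regular local subring $(A,\mm_A)$ with the same residue field $k$. In particular, lengths over $R$ and over $A$ agree. Let $F\subset K$ be the fraction fields of $A$ and $R$, and put $s=[K:F]$. A regular system of parameters $x_1,\ldots,x_d$ of $A$ identifies $\operatorname{gr}_{\mm_A}A$ with $k[X_1,\ldots,X_d]$.

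Order $\QQ^d$ first by the sum of coordinates $|\gamma|$, and then lexicographically. For $0\ne a\in A$, let $\nu(a)\in\NN^d$ be the least exponent occurring in the $\mm_A$-adic initial form of $a$. This defines a valuation of $F$. Extend it to an algebraic closure $\overline F$, with values in $\QQ^d$. For $f\in K$ put
\[
\rho(f)=\min\{\nu(\sigma f)\mid\sigma\colon K\to\overline F\text{ an $F$-embedding}\}.
\]
Then $\rho(f)=\infty$ only for $f=0$. For $f,g\in K$, $a\in F$ and $j\ge1$ we have
\begin{gather*}
\rho(f+g)\ge\min\{\rho(f),\rho(g)\},\qquad\rho(fg)\ge\rho(f)+\rho(g),\\
\rho(af)=\nu(a)+\rho(f),\qquad\rho(f^j)=j\rho(f).
\end{gather*}
Let $0\ne f\in R$. Its characteristic polynomial $T^s+a_1T^{s-1}+\cdots+a_s$ over $F$ has coefficients in the normal ring $A$, and its roots are the $\sigma f$. If exactly $j$ roots, counted with multiplicity, have the least value, then Vieta's formula gives $\nu(a_j)=j\rho(f)$. Hence
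\[
\rho(R\setminus\{0\})\subset\Gamma:=\tfrac1q\NN^d,\qquad\text{where }q=s!.
\]
Note that only finitely many $\gamma\in\Gamma$ have $|\gamma|$ below a given bound.

Form the graded ring
\[
H=\bigoplus_{\gamma\in\QQ^d}H_\gamma,\qquad H_\gamma=\{f\in K\mid\rho(f)\ge\gamma\}/\{f\in K\mid\rho(f)>\gamma\}.
\]
The \emph{leading form} $f^*$ of $0\ne f\in K$ is its class in $H_{\rho(f)}$. The product $f^*g^*$ is either $(fg)^*$ or zero, and $(f^*)^j=(f^j)^*\ne0$. The leading forms of elements of $A$, $F$ and $R$ span, respectively, subrings
\[
S=k[X_1,\ldots,X_d],\qquad\Lambda=k[X_1^{\pm1},\ldots,X_d^{\pm1}],\qquad G\supset S,
\]
where $X_i=x_i^*$. Put $Y=X_1\cdots X_d$. The leading forms of the elements of an ideal $I\subset R$ span a graded ideal $I^*$ of $G$.

For $t\in\NN$, consider the ideal $L_t=\{f\in R\mid|\rho(f)|\ge t\}$, which includes $0$. The $L_t$ form a filtration, and $\mm_A^t\subset L_t$. Filtering $I$ by the values of $\rho$ gives
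\begin{equation}\label{count}
\lm(I/I\cap L_t)=\sum_{\gamma\in\Gamma,\ |\gamma|<t}\dim_k(I^*)_\gamma.
\end{equation}

\begin{lemma}\label{forms}
There is $b\in\ZZ_+$ such that the following hold.
\begin{enumerate}
\item $H$ is Noetherian, and $\dim_kH_\gamma\le s$ for all $\gamma$.
\item $H_\gamma\subset G$ whenever all coordinates of $\gamma$ are at least $b$.
\item $g^jH=gH$ for every homogeneous $g\in H$ and every $j\ge1$.
\item $L_{t+b}\subset\mm^t$ for all $t\in\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every nonzero homogeneous element of $\Lambda$ is a unit, so $H$ has a homogeneous basis over $\Lambda$. We may take it in $G$, since every element of $K$ is $f/a$ with $f\in R$ and $a\in A$. Elements of $K$ whose leading forms are independent over $\Lambda$ are independent over $F$: the terms of least value in a linear relation give a relation among the leading forms. So the basis is a finite set $z_1,\ldots,z_m$ with $m\le s$. The space $H_\gamma$ has as $k$-basis the elements
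\begin{equation}\label{basis}
X^{\gamma-\deg z_i}z_i\qquad\text{with }\gamma-\deg z_i\in\ZZ^d.
\end{equation}
This proves (1), and also (2) for any $b$ that bounds the coordinates of all $\deg z_i$.

(3) The elements $1,g,\ldots,g^m$ satisfy a nontrivial homogeneous linear relation over $\Lambda$. Dividing by its lowest nonzero coefficient gives $g^i(1-gu)=0$ for some $i\ge0$ and some $u$ of degree $-\deg g$. Thus the homogeneous element $g-g^2u$ is nilpotent, and therefore zero. So $g=g^2u$, and (3) follows.

(4) The degrees occurring in $G$ have nonnegative coordinates, so \eqref{basis} gives $G\subset\sum_iS\,Y^{-b}z_i$. Hence $G$ is a finite $S$-module. Choose generators $u_1^*,\ldots,u_l^*$ with $u_i\in R$, and enlarge $b$ so that $|\rho(u_i)|\le b$ for all $i$.

Let $0\ne f\in L_{t+b}$. Write $f^*$ in terms of these generators and lift the coefficients. We obtain $a_i\in A$, of $\mm_A$-adic order at least $|\rho(f)|-b\ge t$, with $\rho(f-\sum a_iu_i)>\rho(f)$. Repeat this with the remainder. Either the process stops, or $|\rho|$ of the remainders tends to infinity and the sums of the coefficients converge in $A$. In both cases we get $a_i'\in\mm_A^t$ such that $f-\sum a_i'u_i$ lies in every $L_n$, and so is zero. Thus $f\in\mm^t$.
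\end{proof}

We use integral dependence only through the following condition on filtrations $\{I_n\}$ and $\{J_n\}$, which makes sense in any ring:
\begin{equation}\label{power}
\begin{gathered}
\text{for each $p\ge1$ and $f\in I_p$ there is $e\in\NN$ such that}\\
f^{j+e}\in J_{pj}\quad\text{for all }j\in\NN.
\end{gathered}
\end{equation}
It holds when $\bigoplus I_n$ is integral over $\bigoplus J_n$. Indeed, an equation $f^e+a_1f^{e-1}+\cdots+a_e=0$ with $a_i\in J_{pi}$ gives, by induction on $j$,
\[
f^{j+e}\in\sum_{0\le i<e}f^iJ_{p(j+e-i)}\subset J_{pj}.
\]

\begin{proposition}\label{shift}
Let $R$ be a complete local domain of dimension $d>0$, and let $\{I_n\}$ and $\{J_n\}$ be filtrations satisfying \eqref{power}. For every $C\in\ZZ_+$,
\[
\limsup_{n\to\infty}\frac{\lm(I_n/I_n\cap L_{Cn})-\lm(J_n/J_n\cap L_{Cn})}{n^d}\le0.
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and write $w=\lceil2\varepsilon n\rceil$.

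\smallskip\noindent
\textbf{Claim.} For $n\gg0$, we have $Y^wf^*\in J_n^*$ for all $f\in I_n\setminus L_{Cn}$.

\smallskip\noindent
\textbf{Proof of the claim.} The points $\rho(f)/n$ lie in $[0,C]^d$, which is covered by finitely many cubes of side $\varepsilon$. So it suffices to treat those $f$ for which $\rho(f)/n$ lies in one such cube $Q$. Consider the ideal
\[
\fb=\big(g^*\ \big|\ p\ge1,\ 0\ne g\in I_p,\ \rho(g)/p\in Q\big)\subset H.
\]
It does not depend on $n$, and it contains $f^*$. As $H$ is Noetherian, finitely many of the displayed elements generate $\fb$, say the $g_i^*$ with $g_i\in I_{p_i}$. Let $e_i$ be the integer given by \eqref{power} for $g_i$, and put
\[
h_i=g_i^{\lceil n/p_i\rceil+e_i}\in J_n.
\]
By Lemma \ref{forms}(3), the $h_i^*$ also generate $\fb$. Hence $f^*=\sum u_ih_i^*$, where $u_i\in H$ is homogeneous of degree
\[
\rho(f)-\rho(h_i)=n\Big(\frac{\rho(f)}n-\frac{\rho(g_i)}{p_i}\Big)-\theta_i\,\rho(g_i),\qquad0\le\theta_i<e_i+1.
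\]
Both fractions lie in $Q$. So every coordinate of this degree is at least $-\varepsilon n-M$, with $M$ independent of $n$ and $f$. Once $\varepsilon n\ge M+b$, Lemma \ref{forms}(2) gives $Y^wu_i\in G$. Then $Y^wf^*=\sum(Y^wu_i)h_i^*\in J_n^*$, as claimed.

\smallskip
Since $Y$ is a unit of $H$, for $n\gg0$ the claim embeds $(I_n^*)_\gamma$ in $(J_n^*)_{\gamma+(w,\ldots,w)}$ whenever $|\gamma|<Cn$. By \eqref{count} and Lemma \ref{forms}(1),
\[
\lm(I_n/I_n\cap L_{Cn})-\lm(J_n/J_n\cap L_{Cn})\le s\cdot\#\{\gamma\in\Gamma\mid Cn\le|\gamma|<Cn+dw\}.
\]
In this set $|\gamma|$ takes at most $qdw$ values, each at most $(q(Cn+dw))^{d-1}$ times. The upper limit in the statement is therefore at most $2sq^dd\,\varepsilon\,(C+2d\varepsilon)^{d-1}$. Let $\varepsilon\to0$.
\end{proof}

We now return to the notation \eqref{notation}.

\begin{theorem}\label{main}
Let $R$ be an analytically irreducible local ring of dimension $d>0$. If \eqref{linear} holds and $R_1$ is integral over $R_2$, then $\lim_{n\to\infty}\lm(I_n/J_n)/n^d=0$.
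\end{theorem}

\begin{proof}
Homogeneous integral equations show that $\bigoplus I_n$ is integral over $\bigoplus J_n$. This property, condition \eqref{linear} and the finite lengths $\lm(I_n/J_n)$ are preserved by extension to $\hat R$. So we may assume that $R$ is a complete domain and that \eqref{power} holds. Put $C=c+b$. For $n\ge1$, Lemma \ref{forms}(4) gives $L_{Cn}\subset\mm^{cn}$, and hence $I_n\cap L_{Cn}=J_n\cap L_{Cn}$. Therefore
\[
0\le\lm(I_n/J_n)=\lm(I_n/I_n\cap L_{Cn})-\lm(J_n/J_n\cap L_{Cn}),
\]
and Proposition \ref{shift} completes the proof.
\end{proof}

Proposition \ref{shift} does not assume \eqref{linear}, so it can be applied to each component of $\hat R$ in turn.

\begin{theorem}\label{unram}
Let $R$ be a Noetherian local ring of dimension $d>0$ with $\dim N(\hat R)<d$, for instance an analytically unramified ring. If \eqref{linear} holds and $R_1$ is integral over $R_2$, then $\lim_{n\to\infty}\lm(I_n/J_n)/n^d=0$.
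\end{theorem}

\begin{proof}
As before, we may assume that $R$ is complete and that \eqref{power} holds. Let $N$ be the nilradical and $P_1,\ldots,P_h$ the minimal primes of $R$. Then $0<\dim R/P_i\le d$. The Artin--Rees lemma for $R/N\subset\prod R/P_i$ gives $a\in\NN$ with $\bigcap_i(\mm^{t+a}+P_i)\subset\mm^t+N$ for all $t$.

Let $L(i)_n\subset R$ be the preimage of the ideal $L_{Cn}$ of $R/P_i$. By Lemma \ref{forms}(4), we can choose $C$ so that $L(i)_n\subset\mm^{cn+a}+P_i$ for all $i$ and all $n\ge1$. For $0\le i\le h$, define filtrations
\[
I_n^{[i]}=I_n\cap L(1)_n\cap\cdots\cap L(i)_n,\qquad J_n^{[i]}=J_n\cap L(1)_n\cap\cdots\cap L(i)_n.
\]
Condition \eqref{power} is preserved by intersecting both filtrations with a third one, and by passing to a quotient ring. So Proposition \ref{shift} applies to the images of $\{I_n^{[i-1]}\}$ and $\{J_n^{[i-1]}\}$ in $R/P_i$. It gives
\begin{align*}
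\lm\big(I_n^{[i-1]}/J_n^{[i-1]}\big)-\lm\big(I_n^{[i]}/J_n^{[i]}\big)
&=\lm\big(I_n^{[i-1]}/I_n^{[i]}\big)-\lm\big(J_n^{[i-1]}/J_n^{[i]}\big)\\
&\le o(n^d).
\end{align*}
Summing over $i$, we get $\lm(I_n/J_n)\le\lm(I_n^{[h]}/J_n^{[h]})+o(n^d)$. Finally, $I_n^{[h]}\subset\mm^{cn}+N$ by the choice of $C$, and $I_n^{[h]}\cap\mm^{cn}\subset J_n^{[h]}$ by \eqref{linear}. Hence
\[
\lm\big(I_n^{[h]}/J_n^{[h]}\big)\le\lm\big((\mm^{cn}+N)/\mm^{cn}\big)\le\lm(N/\mm^{cn}N)=O(n^{d-1}).\qedhere
\]
\end{proof}

The first example below shows that the hypothesis on the nilradical cannot be omitted. The second, drawn from the filtrations of Cutkosky and Sarkar \cite[Section 3]{CS}, shows that \eqref{linear} cannot be weakened to finiteness of the lengths.

\begin{example}
Let $R=k[[x,y]]/(y^2)$, $J_n=(x^{2n})$ and $I_n=(x^{2n},x^ny)$. Then $\bigoplus I_n$ is integral over $\bigoplus J_n$ because $y^2=0$, and \eqref{linear} holds with $c=3$. However, $d=1$ and $\lm(I_n/J_n)=n$.
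\end{example}

\begin{example}
Let $R=k[[x,y]]$, and for $n\ge1$ let $I_n=(x)$ and $J_n=(x^2,xy^{n^3})$. Since $I_n^2\subset J_{2n}$, the algebra $\bigoplus I_n$ is integral over $\bigoplus J_n$. However, $d=2$ and $\lm(I_n/J_n)=n^3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Am} J. O. Amao, \emph{On a certain Hilbert polynomial}, J. London Math. Soc. (2) \textbf{14} (1976), 13--20.

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{Bo} N. Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem{C14} S. D. Cutkosky, \emph{Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. \textbf{264} (2014), 55--113.

\bibitem{C26a} S. D. Cutkosky, \emph{Multiplicities of graded families of ideals on Noetherian local rings}, arXiv:2603.06844.

\bibitem{C26b} S. D. Cutkosky, \emph{Limits of Amao multiplicities and epsilon multiplicity}, arXiv:2608.12238.

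\bibitem{CS} S. D. Cutkosky and P. Sarkar, \emph{Epsilon multiplicity and analytic spread of filtrations}, arXiv:2305.17532.

\bibitem{CSS} S. D. Cutkosky, P. Sarkar and H. Srinivasan, \emph{Mixed multiplicities of filtrations}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6183--6211.

\bibitem{DM} S. Das and C. Meng, \emph{Asymptotic colengths for families of ideals: an analytic approach}, arXiv:2410.11991.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{KK} K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. (2) \textbf{176} (2012), 925--978.

\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

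\bibitem{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math. 8, Cambridge University Press, 1986.

\bibitem{Rees} D. Rees, \emph{Amao's theorem and reduction criteria}, J. London Math. Soc. (2) \textbf{32} (1985), 404--410.

\bibitem{Sa} P. Sarkar, \emph{Rees' theorem for filtrations, multiplicity function and reduction criteria}, arXiv:1704.07643.

\bibitem{Te} M. Temkin, \emph{On local properties of non-Archimedean analytic spaces II}, Israel J. Math. \textbf{140} (2004), 1--27.

\end{thebibliography}

\end{document}
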